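# Cutting orbits: a short construction of a θ-summable fundamental class for Smale spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerontogiannis, Whittaker and Zacharias proved that the fundamental class in the KK-duality between the Ruelle algebras of an irreducible Smale space has an explicit θ-summable representative. We give a short proof that uses one fixed finite partition of unity and no Markov partitions. The Fredholm module is obtained by cutting an orbit segment in two and averaging over the position of the cut. A change of weights improves the decay of the singular values of the commutators from $O((\log m)^{-1/2})$ to $O((\log m)^{-1})$.

## 1. Introduction

Let $(X,\varphi)$ be an irreducible Smale space with Ruelle algebras $\mathcal R^s$ and $\mathcal R^u$. Kaminker, Putnam and Whittaker [KPW] proved that these algebras are KK-dual. Their fundamental class $\Delta\in KK_1(\mathcal R^s\otimes\mathcal R^u,\mathbb C)$ is given by an extension. Nuclearity implies that some Fredholm module represents $\Delta$, but it gives neither a formula nor any summability. Both are supplied by the main theorem of [GWZ].

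**Theorem A** (Gerontogiannis–Whittaker–Zacharias). *There is an odd Fredholm module over $\mathcal R^s\otimes\mathcal R^u$, given explicitly by the dynamics, that represents $\Delta$. It is θ-summable on $\Lambda_s\otimes_{\rm alg}\Lambda_u$, where $\Lambda_s\subset\mathcal R^s$ and $\Lambda_u\subset\mathcal R^u$ are dense Lipschitz groupoid algebras.*

**Previous work.** Goffeng and Mesland [GM, Theorem 2.3.2] had obtained a θ-summable representative of the duality class of Cuntz–Krieger algebras, using Fock space. To my knowledge, the argument of [GWZ] is the only known one for general Smale spaces. It uses:

- a refining sequence of enlarged Markov partitions with controlled multiplicities and Lebesgue numbers [G1], and a partition of unity at every scale;
- an aperiodic sample of homoclinic points, and two orthogonality lemmas based on it;
- an average over both scales and times, slowed down to offset the growth of the Lipschitz constants;
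- the finite smoothness of the extension, proved in [G2].

**What is new.** We prove Theorem A, for the same algebras $\Lambda_s,\Lambda_u$, without any of these ingredients. We dilate the extension to a finite multiple of the tensor product of the regular representations of the two crossed products. The coordinates of this Hilbert space record where an orbit segment was cut and which member of the partition of unity was used. The terms of the average are therefore orthogonal by definition. One partition of unity suffices, because the error made by a cut decays exponentially with its distance from the ends of the segment.

The proof consists of a norm estimate (Lemma 2), a counting argument (Lemma 3) and a matrix computation (Section 5). It works for all Hölder functions. In Section 7 it also gives stronger summability than Theorem A asserts.

**Credit.** Averaging over the splittings of a word is the idea of [GM], adapted to subproduct systems in [AGN]. Our map $\iota$ is the "model isometry" of [GWZ, §3.2] with the index of the partition function retained, and it goes back to the ε-partitions of [KPW, §5]. Bracket identities like (8) below occur in [GWZ] and are related to Putnam's commutation of holonomies [P1]. Playing exponential rank bounds against norm decay is also done in [GM, G2, GWZ]. All the estimates are proved here.

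## 2. Setting

The standard material in this section can be found in [KPW, §§2, 3, 6] and [P2, Chapter 2].

### Smale spaces

A Smale space is an infinite compact metric space $(X,d)$ with a homeomorphism $\varphi$, constants $\varepsilon_X>0$ and $\lambda>1$, and a continuous bracket $[x,y]$ defined when $d(x,y)\le\varepsilon_X$. Whenever both sides are defined,
$$[x,x]=x,\qquad [x,[y,z]]=[x,z],\qquad [[x,y],z]=[x,z],\qquad \varphi[x,y]=[\varphi x,\varphi y].$$
For $\eta\le\varepsilon_X$, the maps $\varphi$ and $\varphi^{-1}$ respectively contract the sets
$$X^s(x,\eta)=\{y: d(x,y)<\eta,\ [y,x]=x\},\qquad X^u(x,\eta)=\{y: d(x,y)<\eta,\ [x,y]=x\}$$
by the factor $\lambda^{-1}$. The relations $y\in X^s(x,\eta)$ and $y\in X^u(x,\eta)$ are symmetric in $x$ and $y$.

By [Ar], there is a compatible Smale space metric for which $\varphi$ and $\varphi^{-1}$ are $\lambda$-Lipschitz. As in [GWZ], we fix such a metric. This choice does not affect the C\*-algebras or the class $\Delta$.

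Fix $0<\delta\le\varepsilon\le\varepsilon_X/4$ so that the following hold. They are expansiveness, contraction, and uniform continuity of the bracket.

- **(S1)** If $d(\varphi^tx,\varphi^ty)\le4\varepsilon$ for all $t\in\mathbb Z$, then $x=y$.
- **(S2)** For $t\ge0$ and $\eta\le\varepsilon_X$, we have $\varphi^tX^s(x,\eta)\subset X^s(\varphi^tx,\lambda^{-t}\eta)$ and $\varphi^{-t}X^u(x,\eta)\subset X^u(\varphi^{-t}x,\lambda^{-t}\eta)$.
- **(S3)** If $d(x,y)<2\delta$, then $[x,y]\in X^s(x,\varepsilon)\cap X^u(y,\varepsilon)$.

Thus, to within $\varepsilon$, the point $[x,y]$ has the future of $x$ and the past of $y$.

### The algebras

Assume that $(X,\varphi)$ is irreducible, and fix disjoint periodic orbits $P$ and $Q$. Let $X^s(P)$ be the set of points stably equivalent to a point of $P$, and define $X^u(Q)$ similarly. The set $X^h=X^s(P)\cap X^u(Q)$ is countable, dense, $\varphi$-invariant and closed under the bracket. Let $H=\ell^2(X^h)$, with basis $(e_y)$, and let $ue_y=e_{\varphi y}$.

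The étale groupoid $G^s$ consists of the stably equivalent pairs of points of $X^u(Q)$. A point $(v,w)\in G^s$ has a neighbourhood base of bisections
$$\{(hx,x):x\in O\},\qquad O=X^u(w,\eta),\qquad hx=\varphi^{-N}[\varphi^Nx,\varphi^Nv].$$
Taking $N\ge0$ large and then $\eta\le\varepsilon$ small, we get from (S3) that
$$\varphi^Nhx\in X^s(\varphi^Nx,\varepsilon)\cap X^u(\varphi^Nv,\varepsilon)\qquad(x\in O).\tag{1}$$
We call such a bisection a *chart*. The map $h$ is injective, $O\subset X^u(w,\varepsilon)$ and $hO\subset X^u(v,\varepsilon)$.

A function $a\in C_c(G^s)$ acts on $H$ by $ae_y=\sum_xa(x,y)e_x$. The norm closure of these operators is the stable algebra $\mathcal S$. The groupoid $G^u$, its charts and the algebra $\mathcal U\subset\mathcal B(H)$ are obtained by replacing $\varphi$ with $\varphi^{-1}$ and interchanging $P$ and $Q$. For any operator $a$ on $H$ we write
$$a_j=u^jau^{-j}.$$
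For a function on either groupoid, $a_j(x,y)=a(\varphi^{-j}x,\varphi^{-j}y)$. The Ruelle algebras are the crossed products $\mathcal R^s=\mathcal S\rtimes\mathbb Z$ and $\mathcal R^u=\mathcal U\rtimes\mathbb Z$ by this action.

Give $X\times X$ the sum metric. Call a compactly supported function on $G^s$ or $G^u$ *Hölder* if each point of the groupoid lies in a chart on which the function is Hölder for this metric. Define *Lipschitz* in the same way. Call a function *basic* if it has compact support in one chart and is Hölder on that chart.

A Lipschitz partition of unity writes each Hölder function as a finite sum of basic ones. The Lipschitz functions are dense in $\mathcal S$ and $\mathcal U$, because the operator norm of a function supported in a chart is at most its supremum norm. Both classes are preserved by $a\mapsto a^*$ and $a\mapsto a_j$. Hence
$$\mathcal A=\operatorname{span}\{au^r\otimes bu^l:\ a\in C_c(G^s),\ b\in C_c(G^u)\text{ Hölder},\ r,l\in\mathbb Z\}$$
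is a dense self-adjoint subspace of $\mathcal R^s\otimes\mathcal R^u$.

### The class Δ and summability

On $\mathcal H_1=\ell^2(\mathbb Z,H)$, the formulas
$$(\pi_s(au^r)\xi)_n=a_n\xi_{n+r},\qquad(\pi_u(bu^l)\xi)_n=bu^l\xi_{n-l}$$
define representations of $\mathcal R^s$ and $\mathcal R^u$ that commute modulo compact operators. Their product is the linear map $\pi$ given on $\mathcal A$ by
$$(\pi(au^r\otimes bu^l)\xi)_n=a_nb\,u^l\xi_{n+r-l}.\tag{2}$$
Modulo compact operators, $\pi$ extends to a $*$-homomorphism $\tau_\Delta$ from $\mathcal R^s\otimes\mathcal R^u$ to the Calkin algebra. By definition, $\Delta$ is the class of this extension [KPW, Definition 6.6].

An odd Fredholm module $(\mathcal H,\rho,2p-1)$, with $p$ a projection, represents the class of its Toeplitz extension $z\mapsto p\rho(z)p$ modulo compact operators [HR].

Let $\mu_m(T)=\inf\{\|T-T'\|:\operatorname{rank}T'<m\}$ be the singular values of $T$. For $\gamma>0$, let $\mathrm{Li}^\gamma$ be the operator ideal defined by $\mu_m(T)=O((\log m)^{-\gamma})$. A module as above is *θ-summable* on a subalgebra if $[2p-1,\rho(z)]\in\mathrm{Li}^{1/2}$ for every $z$ in that subalgebra.

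## 3. The Fredholm module

Choose $g_1,\dots,g_M\in X^h$ such that the open balls $B(g_i,\delta)$ cover $X$. Put
$$\chi_i=\max\{0,\delta-d(\cdot,g_i)\},\qquad f_i=\chi_i\big/(\chi_1^2+\dots+\chi_M^2)^{1/2}.$$
Each $f_i$ is Lipschitz and vanishes outside $B(g_i,\delta)$, and $\sum_if_i^2=1$.

**Cutting at time zero.** Define $\iota=(\iota_1,\dots,\iota_M):H\to(H\otimes H)^{\oplus M}$ by
$$\iota_ie_y=f_i(y)\,e_{[g_i,y]}\otimes e_{[y,g_i]},\tag{3}$$
read as $0$ when $f_i(y)=0$. The first factor keeps the past of $y$ and the second keeps its future. The map $y\mapsto([g,y],[y,g])$ is injective on $B(g,2\delta)$, because $y=[[y,g],[g,y]]$. So the vectors $\iota e_y$ are orthonormal, and $\iota$ is an isometry.

**The representation.** Operators on $H\otimes H$ act diagonally on $(H\otimes H)^{\oplus M}$. On $\mathcal H_2=\ell^2(\mathbb Z^2,(H\otimes H)^{\oplus M})$, put
$$(\rho(au^r\otimes bu^l)\zeta)_{j,k}=(a_j\otimes b_{-k})\,\zeta_{j+r,k-l}.\tag{4}$$
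This is the sum of $M$ copies of the tensor product of the regular representations of the two crossed products. It is therefore a representation of $\mathcal R^s\otimes\mathcal R^u$.

**Averaging over the cut.** Define $V:\mathcal H_1\to\mathcal H_2$ by
$$(V\xi)_{j,k}=c_{j,k}\,\iota\,u^{-k}\xi_{j+k},\qquad c_{j,k}=\begin{cases}(j+k+1)^{-1/2}&\text{if }j,k\ge0,\\0&\text{otherwise.}\end{cases}\tag{5}$$
Think of $e_y$ in the $n$th summand of $\mathcal H_1$ as the orbit segment from $\varphi^{-n}y$ to $y$. Then $V$ cuts this segment at each of its $n+1$ points, into pieces of lengths $j$ and $k$.

Since $\sum_{j+k=n}c_{j,k}^2=1$ for $n\ge0$, we have $\|V\xi\|^2=\sum_{n\ge0}\|\xi_n\|^2$. So $V$ is a partial isometry, and $q=V^*V$ is the projection onto the summands with $n\ge0$. Put $p=VV^*$ and $F=2p-1$.

**Theorem 1.** *The triple $(\mathcal H_2,\rho,F)$ is an odd Fredholm module over $\mathcal R^s\otimes\mathcal R^u$ that represents $\Delta$. Moreover, $[F,\rho(z)]\in\mathrm{Li}^{1/2}$ for every $z\in\mathcal A$.*

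Theorem A follows because $\Lambda_s\otimes_{\rm alg}\Lambda_u\subset\mathcal A$; see Section 6.

## 4. Two lemmas

Fix basic functions $a\in C_c(G^s)$ and $b\in C_c(G^u)$. Let $v,w,O,h,N$ be the data of the chart of $a$, and let $(v_b,w_b)$ be the centre of the chart of $b$.

The first lemma says that changing the remote past or the remote future of a point almost commutes with cutting at time zero.

**Lemma 2.** *There are $C>0$ and $0<\kappa<1$ such that, for all $j,k\ge0$,*
$$\|(a_j\otimes1)\iota-\iota a_j\|\le C\kappa^j,\qquad\|(1\otimes b_{-k})\iota-\iota b_{-k}\|\le C\kappa^k.$$
*Consequently, after enlarging $C$,*
$$\|(a_j\otimes b_{-k})\iota-\iota a_jb_{-k}\|\le C(\kappa^j+\kappa^k).\tag{6}$$

*Proof.* Inequality (6) follows from the first two estimates by the triangle inequality. Replacing $\varphi$ with $\varphi^{-1}$ reverses the bracket and interchanges those two estimates, so we prove the first. It suffices to treat large $j$ and one component $\iota_i$. Write $f=f_i$ and $g=g_i$.

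For $y\in\varphi^jO$ put $y'=\varphi^jh\varphi^{-j}y$. Then $a_je_y=a_j(y',y)e_{y'}$ if $y\in\varphi^jO$, and $a_je_y=0$ otherwise. By (1) and (S2),
$$d(\varphi^ty',\varphi^{t+j}v)<\varepsilon\quad(t\le N-j),\qquad d(\varphi^ty',\varphi^ty)<\varepsilon\quad(t\ge N-j).\tag{7}$$
For all large $j\ge N$ we also have:

- (i) $d(y,y')<\lambda^{N-j}\varepsilon\le\delta$ for every $y\in\varphi^jO$;
- (ii) if $a_je_y\ne0$, then $X^u(y,\varepsilon)\subset\varphi^jO$.

Statement (i) follows from (1) and (S2). For (ii), the source of $\operatorname{supp}a$ is a compact subset of $O$. So for large $j$ we have $X^u(x,\lambda^{-j}\varepsilon)\subset O$ for every $x$ in that subset, and (S2) applies.

Let $Y$ be the set of $y\in X^h\cap\varphi^jO$ such that $y,y'\in B(g,2\delta)$ and $[g,y]\in\varphi^jO$. Only points of $Y$ contribute:

- If $(a_j\otimes1)\iota_ie_y\neq0$, then $d(y,g)<\delta$ and $a_je_{[g,y]}\ne0$. So $y\in Y$, by (ii) and then (i).
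- If $\iota_ia_je_y\ne0$, then $a_je_y\ne0$ and $d(y',g)<\delta$. So $y\in Y$, by (i) and then (ii).

For $y\in Y$ we claim that
$$[g,y]'=[g,y'],\qquad[y,g]=[y',g].\tag{8}$$
By (7), (S2) and (S3), the orbits of both sides of the first identity stay within $2\varepsilon$ of
$$\varphi^{t+j}v\ \text{ for }t\le N-j,\qquad\varphi^ty\ \text{ for }N-j\le t\le0,\qquad\varphi^tg\ \text{ for }t\ge0.$$
The orbits of both sides of the second stay within $2\varepsilon$ of $\varphi^tg$ for $t\le0$, and of $\varphi^ty$ for $t\ge0$. So (S1) gives (8).

It follows that, for $y\in Y$,
$$\big((a_j\otimes1)\iota_i-\iota_ia_j\big)e_y=\Big(f(y)\,a_j([g,y'],[g,y])-f(y')\,a_j(y',y)\Big)\,e_{[g,y']}\otimes e_{[y',g]}.$$
Distinct points $y\in Y$ give distinct basis vectors on the right. The norm of the operator is therefore the supremum of the absolute values of these coefficients.

By (i), $|f(y)-f(y')|\le\operatorname{Lip}(f)\lambda^{N-j}\varepsilon$. The two values of $a_j$ are values of $a$ at two points of its chart. These points are at distance at most $2\varepsilon\lambda^{-j}$, because $[g,y]\in X^u(y,\varepsilon)$ and $[g,y']\in X^u(y',\varepsilon)$. If $\beta\in(0,1]$ is a Hölder exponent of $a$, the coefficients are thus $O(\lambda^{-\beta j})$, uniformly in $y$. ∎

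**Lemma 3.** *For all $j,k\in\mathbb Z$, the operators $a_jb_{-k}$ and $(a_j\otimes b_{-k})\iota$ have rank at most $M^{|j|+|k|+1}$. Moreover, $a_{-n}b=0$ for all large $n$.*

*Proof.* For $x_-,x_+\in X$, let $E(x_-,x_+)$ be the set of $y\in X^h$ such that
$$d(\varphi^ty,\varphi^tx_-)\le2\varepsilon\quad(t<-|j|),\qquad d(\varphi^ty,\varphi^tx_+)\le2\varepsilon\quad(t>|k|).$$
For each of the remaining times $-|j|\le t\le|k|$, choose a ball $B(g_i,\delta)$ containing $\varphi^ty$. By (S1), these choices determine $y$. Hence $\#E(x_-,x_+)\le M^{|j|+|k|+1}$.

If $a_je_y\ne0$, then $\varphi^{-j}y\in X^u(w,\varepsilon)$. The range of $b_{-k}$ lies in the closed span of the $e_y$ with $\varphi^ky\in X^s(v_b,\varepsilon)$. So $a_jb_{-k}$ factors through $\ell^2(E(\varphi^jw,\varphi^{-k}v_b))$.

If $(a_j\otimes b_{-k})\iota e_y\ne0$, then for some $i$ we have $d(y,g_i)<\delta$ and
$$\varphi^{-j}[g_i,y]\in X^u(w,\varepsilon),\qquad\varphi^k[y,g_i]\in X^s(w_b,\varepsilon).$$
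The orbit of $y$ is $\varepsilon$-close to that of $[g_i,y]$ for $t\le0$, and to that of $[y,g_i]$ for $t\ge0$. So $y\in E(\varphi^jw,\varphi^{-k}w_b)$. This proves both rank bounds.

The last assertion is [KPW, Lemma 6.2]; here is a proof. If $n>0$ and $a_{-n}b\ne0$, there is $y\in X^s(v_b,\varepsilon)$ with $\varphi^ny\in X^u(w,\varepsilon)$. For $t=\lfloor n/2\rfloor$, the point $\varphi^ty$ is within $\lambda^{-t}\varepsilon$ of both $\varphi^tv_b$ and $\varphi^{t-n}w$. As $n\to\infty$, these two points approach the disjoint finite sets $P$ and $Q$ respectively. So $n$ is bounded. ∎

## 5. Proof of Theorem 1

We first show that
$$T:=\rho(z)V-V\pi(z)\in\mathrm{Li}^{1/2}\qquad(z\in\mathcal A).\tag{9}$$
By linearity we may take $z=au^r\otimes bu^l$ with $a,b$ basic. Put $R=|r|+|l|$. Constants may depend on $z$.

Since $u^{-k}a_{j+k}b=a_jb_{-k}u^{-k}$, formulas (2), (4) and (5) give
$$(T\xi)_{j,k}=T_{j,k}\,u^{l-k}\xi_{j+k+r-l},\qquad T_{j,k}=c_{j+r,k-l}\,(a_j\otimes b_{-k})\iota-c_{j,k}\,\iota\,a_jb_{-k}.$$
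Up to a shift of the index in its domain, $T$ is therefore the orthogonal direct sum of the columns $T_n=(T_{j,k}u^{l-k})_{j+k=n}$, for $n\in\mathbb Z$.

**Ranks.** We have $T_{j,k}=0$ unless $j,k\ge-R$. So $T_n=0$ for $n<-2R$. Every other column has at most $n+2R+1$ nonzero entries, and by Lemma 3 each has rank at most $2M^{n+4R+1}$. Hence there is $L>1$ such that
$$\sum_{n'\le n}\operatorname{rank}T_{n'}\le L^n\qquad(n\ge1).\tag{10}$$

**Norms.** Write
$$T_{j,k}=(c_{j+r,k-l}-c_{j,k})(a_j\otimes b_{-k})\iota+c_{j,k}\big((a_j\otimes b_{-k})\iota-\iota a_jb_{-k}\big).$$
Using $\|T_n\|^2\le\sum_{j+k=n}\|T_{j,k}\|^2$ and (6), we get
$$\|T_n\|^2\le C'\sum_{j+k=n}|c_{j+r,k-l}-c_{j,k}|^2+C'\sum_{j+k=n}c_{j,k}^2(\kappa^{2j}+\kappa^{2k}).\tag{11}$$

Let $n\ge R$. The first sum is the squared distance in $\ell^2(\mathbb Z)$ between the normalised indicator functions of $[-r,n-l]$ and $[0,n]$. These intervals have at most $n+1+R$ points each and share at least $n+1-R$. So the first sum is at most
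$$2-2\,\frac{n+1-R}{n+1+R}\le\frac{4R}{n+1}.$$
The second sum is at most $2(1-\kappa^2)^{-1}(n+1)^{-1}$. Thus $\|T_n\|=O(n^{-1/2})$.

Together with (10), this shows that $T$ is within $O(n^{-1/2})$ of an operator of rank at most $L^n$. So $\mu_m(T)=O((\log m)^{-1/2})$, which is (9).

**Summability.** Since $(1-p)V=0$, for $z\in\mathcal A$ we have
$$(1-p)\rho(z)p=(1-p)TV^*\in\mathrm{Li}^{1/2}.$$
Applying this to $z^*$ and taking adjoints gives $p\rho(z)(1-p)\in\mathrm{Li}^{1/2}$. Hence
$$[F,\rho(z)]=2p\rho(z)(1-p)-2(1-p)\rho(z)p\in\mathrm{Li}^{1/2}.$$
By density, $[F,\rho(z)]$ is compact for every $z\in\mathcal R^s\otimes\mathcal R^u$. Since $F=F^*$ and $F^2=1$, the triple is an odd Fredholm module.

**The class.** For basic $a,b$, Lemma 3 shows that the operators $a_nb$ with $n<0$ have finite rank, and that all but finitely many vanish. So $(1-q)\pi(z)$ has finite rank for every $z\in\mathcal A$. Therefore
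$$V^*\rho(z)V-\pi(z)=V^*T-(1-q)\pi(z)$$
is compact. By continuity, $\tau_\Delta(z)$ is the image of $V^*\rho(z)V$ in the Calkin algebra for every $z\in\mathcal R^s\otimes\mathcal R^u$.

The operator $V$ maps $q\mathcal H_1$ unitarily onto $p\mathcal H_2$ and vanishes on $(1-q)\mathcal H_1$. So $\tau_\Delta$ is unitarily equivalent to the direct sum of the Toeplitz extension of $(\mathcal H_2,\rho,F)$ and the zero extension. The zero extension is trivial, so the module represents $\Delta$. ∎

## 6. Lipschitz algebras and Theorem A

It remains to see that $\mathcal A$ contains the tensor product of dense Lipschitz groupoid algebras. We first give a self-contained choice, and then check the particular algebras used in [GWZ].

**Lemma 4.** *The Lipschitz functions of Section 2 form dense $*$-subalgebras of $\mathcal S$ and $\mathcal U$ that are invariant under the action of $\mathbb Z$. So do the Hölder functions.*

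*Proof.* Only closure under products remains to be shown, and by symmetry we treat $G^s$. Let $a,\tilde a$ be supported in charts with maps $h,\tilde h$. Their product is supported in the open bisection of pairs $(h\tilde hx,x)$, where it equals $a(h\tilde hx,\tilde hx)\,\tilde a(\tilde hx,x)$. So it suffices to show that the map $h$ of a chart is locally Lipschitz. Since $\varphi^{\pm N}$ are Lipschitz, we need only consider the map $y\mapsto\bar y=[y,\varphi^Nv]$ on $\varphi^NO$.

Let $0<d(x,y)\le\varepsilon$, and let $m\ge0$ be the largest integer with $\lambda^md(x,y)\le\varepsilon$. For $0\le t\le m$ we have $d(\varphi^tx,\varphi^ty)\le\varepsilon$, and hence $d(\varphi^t\bar x,\varphi^t\bar y)<3\varepsilon$ by (1). The bracket axioms give $[\bar x,\bar y]=\bar x$, and then $[\varphi^m\bar x,\varphi^m\bar y]=\varphi^m\bar x$. Thus $\varphi^m\bar y\in X^u(\varphi^m\bar x,3\varepsilon)$. By (S2),
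$$d(\bar x,\bar y)\le3\varepsilon\lambda^{-m}\le3\lambda\,d(x,y).\qquad∎$$

Let $\Lambda_s$ and $\Lambda_u$ be the algebraic crossed products of these Lipschitz algebras by $\mathbb Z$. They are dense $*$-subalgebras of the Ruelle algebras, and $\Lambda_s\otimes_{\rm alg}\Lambda_u\subset\mathcal A$. So Theorem 1 proves Theorem A.

**The algebras of [GWZ].** These are $\operatorname{Lip}_c(G^s,D_{s,d})\rtimes_{\rm alg}\mathbb Z$ and $\operatorname{Lip}_c(G^u,D_{u,d})\rtimes_{\rm alg}\mathbb Z$, where $D_{s,d}$ and $D_{u,d}$ are the groupoid metrics of [G2, Theorem 6.4]. We need only the comparison of these metrics with $d$ that is provided by [G2, Proposition 6.5] and is also used in [GWZ, §6]. It says that basic bisections whose sources have radius $\lambda^{-n}$ have exponentially small $D_{s,d}$-diameter, locally uniformly in their centres. Equivalently, on every sufficiently small chart there are $C,\beta>0$ with
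$$D_{s,d}\big((hx,x),(hy,y)\big)\le C\,d(x,y)^\beta,$$
and likewise for $D_{u,d}$.

Compactly supported functions that are Lipschitz for these metrics are therefore Hölder in our sense. So the algebraic tensor product of the algebras of [GWZ] also lies in $\mathcal A$, and our module is θ-summable on it.

## 7. Stronger summability

**Theorem 5.** *In (5), replace the weights for $j,k\ge0$ by*
$$c_{j,k}=\sqrt{\frac2{n+2}}\,\sin\frac{\pi(j+1)}{n+2},\qquad n=j+k.$$
*The resulting Fredholm module represents $\Delta$, and $\mu_m([F,\rho(z)])=O(1/\log m)$ for every $z\in\mathcal A$.*

*Proof.* The weights have the same support as before and still satisfy $\sum_{j+k=n}c_{j,k}^2=1$ for $n\ge0$. So $V^*V=q$, and (10) and (11) remain valid.

Let $\sigma(t)=\sqrt2\sin\pi t$ on $[0,1]$ and $\sigma=0$ elsewhere. This function is bounded and Lipschitz. For all integers $j,k$ with $j+k=n\ge0$,
$$c_{j,k}=(n+2)^{-1/2}\,\sigma\!\left(\frac{j+1}{n+2}\right).$$
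Hence $c_{j+r,k-l}-c_{j,k}=O(n^{-3/2})$ uniformly for $-R\le j\le n+R$, and this difference vanishes for all other $j$. The first sum in (11) is thus $O(n^{-2})$.

For $j,k\ge0$ we also have $c_{j,k}\le\pi\sqrt2\,(n+2)^{-3/2}(1+\min\{j,k\})$. The second sum in (11) is thus $O(n^{-3})$.

Therefore $\|T_n\|=O(1/n)$, and (10) gives $T\in\mathrm{Li}^1$. The rest of Section 5 applies with $\mathrm{Li}^1$ in place of $\mathrm{Li}^{1/2}$. ∎
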